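# A short proof of the Musso–Pistoia–Wei blow-up theorem, with the sharp symmetry hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musso, Pistoia and Wei constructed solutions of a $k$-component Toda-type system whose $i$-th component blows up at the origin with mass $2^{i+1}\pi$. We give a short proof using dominated convergence, one explicit ODE and Schauder's theorem. It works on every domain that contains the origin and is invariant under a rotation whose order does not divide $2^{k-1}$. A separate argument shows that this condition is sharp. In particular, the original symmetry hypothesis does not guarantee such a blow-up when $k=4,8,16,\dots$.

## 1. Introduction

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a smooth bounded domain containing $0$. Put $a_{ii}=2$ and $a_{ij}=-1$ for $i\ne j$. For $\lambda>0$ consider

$$-\Delta u_i=\lambda\sum_{j=1}^k a_{ij}e^{u_j}\ \text{ in }\Omega,\qquad u_i=0\ \text{ on }\partial\Omega,\qquad i=1,\dots,k. \tag{1}$$

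We look for solutions that blow up at the origin with masses $2^{i+1}\pi$, in the sense that

$$\lim_{\lambda\to0}\lambda\int_\Omega e^{u_i}\chi\,dx=2^{i+1}\pi\,\chi(0)\qquad\text{for all }\chi\in C(\overline\Omega)\text{ and all }i. \tag{2}$$

### Previous results

Musso, Pistoia and Wei [MPW, abstract and Theorem 1.2] assert that if $\Omega$ is invariant under the rotation through $\pi/k$, then such solutions exist for all small $\lambda$ and have the same invariance. Their proof adapts the bubble towers of Grossi and Pistoia [GP] and has three parts:

- $L^p$ estimates, annulus by annulus, for the error of an approximate solution;
- a bound $O(|\log\lambda|)$ for the inverse of a $\lambda$-dependent linearized system, proved by blow-up analysis;
- a contraction argument based on the Moser–Trudinger inequality.

Related constructions for two components are due to Ao and Wang [AW], D'Aprile, Pistoia and Ruiz [DPR], and Battaglia and Pistoia [BP]. Hu and Zhu [HZ] recently treated Toda systems on surfaces. The proofs in [DPR, BP, HZ] follow the same scheme, and I know of no simpler proof of the theorem of [MPW].

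### Results

Put

$$\alpha_i=2^i,\qquad B_i(y)=\frac{\alpha_i^2|y|^{\alpha_i-2}}{(1+|y|^{\alpha_i})^2},\qquad\text{so that}\quad\int_{\mathbb R^2}B_i=2\pi\alpha_i=2^{i+1}\pi .$$

**Theorem 1.** *Let $k\ge1$. Suppose that $\Omega$ is invariant under the rotation $R$ through $2\pi/q$, where the positive integer $q$ does not divide $2^{k-1}$. Then for every small $\lambda>0$ there are an $R$-invariant smooth solution of (1) and numbers $\delta_i=\lambda^{2^{k-2i}+o(1)}$ such that, as $\lambda\to0$,*

$$\lambda\delta_i^2e^{u_i(\delta_iy)}\,\mathbf 1_\Omega(\delta_iy)\longrightarrow B_i(y)\quad\text{in }L^1(\mathbb R^2).$$

*In particular (2) holds, and $\lambda\int_\Omega e^{u_i}\to2^{i+1}\pi$.*

**Theorem 2.** *Let $N=2^{k-1}$ and $0<\varepsilon<1/(N+1)$. Let $\Omega$ be the image of the unit disc under $\psi(\zeta)=\zeta+\varepsilon\zeta^{N+1}$. This smooth domain is invariant under the rotation through $2\pi/q$ for every $q$ dividing $N$. On it, no sequence of solutions of (1) with $\lambda\to0$, symmetric or not, satisfies (2).*

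### Relation to the original statement

The hypothesis of [MPW] is $q=2k$, and $2k$ divides $2^{k-1}$ exactly when $k\in\{4,8,16,\dots\}$. For every other $k$, Theorem 1 contains their theorem. For these exceptional $k$, Theorem 2 shows that the asserted blow-up at the origin can fail. So Theorem 1 proves their assertion for every $k$ for which it is true. It also supplies a valid hypothesis for all $k$, for example $q=3$.

The error is in [MPW, Theorem 6.1], where the kernel elements of angular frequency $\alpha_i/2$ are said to violate the symmetry. For $k=i=4$ this frequency is $8$, and $\cos8\theta$ is invariant under the rotation through $\pi/4$.

The displayed Theorem 1.2 of [MPW] mentions only the total masses. The hypothesis $0\in\Omega$ and the location of the blow-up appear in the abstract and the proof. For $k=4,8,16,\dots$, I do not decide whether the same total masses can always be obtained from solutions that also concentrate at other points. The argument of [MPW] does not decide this either, since its solutions would satisfy (2).

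### What is new

The main contribution is the proof of Theorem 1, given in full in Sections 2 and 3. The profiles $B_i$ and the exponents $2^{k-2i}$ come from [MPW], and a non-divisibility condition for two components appears in [BP].

The new point is the choice of unknowns. We solve for the densities $\lambda e^{u_i}$, each viewed at its own scale $\delta_i=\lambda^{t_i}$, and for the exponents $t_i$. In these variables the problem extends continuously to $\lambda=0$, where it is triangular. We therefore linearize only once, at $\lambda=0$. No error estimate for an approximate solution, uniform linear theory or Moser–Trudinger inequality is needed. We do not recover the rates of convergence that arise inside the proof in [MPW], which are not part of its theorem.

Theorem 2 also appears to be new. Its proof, in Section 4, is not used for Theorem 1.

## 2. Two lemmas

The first lemma is a standard consequence of Schauder's theorem.

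**Lemma 3.** *Let $U$ be a closed ball with centre $p$ in a Hilbert space $E$. Let $T_\lambda:U\to E$, $0\le\lambda\le\lambda_0$, satisfy:*

*(a) if $\lambda_n\to\lambda$ and $x_n\rightharpoonup x$ weakly in $U$, then $T_{\lambda_n}x_n\to T_\lambda x$ in norm;*

*(b) $T_0p=p$, the map $T_0$ is Fréchet differentiable at $p$, and $1$ is not an eigenvalue of $A=T_0'(p)$.*

*Then for all small $\lambda$ the map $T_\lambda$ has a fixed point $p_\lambda$, with $p_\lambda\to p$ as $\lambda\to0$.*

*Proof.* Take $p=0$. Since $U$ is weakly sequentially compact, (a) implies that each $T_\lambda$ is continuous with compact image, and that $T_\lambda\to T_0$ uniformly. On the unit ball, $A$ is the uniform limit of the compact maps $x\mapsto T_0(rx)/r$ as $r\to0$. So $A$ is compact, and $I-A$ is invertible by the Fredholm alternative. Let $M=\|(I-A)^{-1}\|$.

For every small $r$ we have $\|T_0x-Ax\|\le r/(2M)$ when $\|x\|\le r$. For $\lambda$ small, depending on $r$, we also have $\|T_\lambda x-T_0x\|\le r/(2M)$. Then the compact map $(I-A)^{-1}(T_\lambda-A)$ sends the ball $\|x\|\le r$ into itself. By Schauder's theorem it has a fixed point there, and this is a fixed point of $T_\lambda$. Since $r$ is arbitrarily small, the lemma follows. ∎

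Write $\langle y\rangle=\max(1,|y|)$ and $\kappa=2^{-k}$. Let $X$ be the Hilbert space of real $R$-invariant functions on $\mathbb R^2$ with

$$\|g\|^2=\int g^2\langle y\rangle^{2+\kappa}\,dy<\infty .$$

The measure $d\mu=\langle y\rangle^{-2-\kappa}dy$ is finite. Hence $X$ embeds in $L^1$ and contains $\langle y\rangle^{-2-\kappa}$ and the $B_i$. For $g\in X$ set

$$m(g)=\frac1{2\pi}\int g,\qquad Lg(y)=\frac1{2\pi}\int\log|y-z|\,g(z)\,dz,\qquad Kg(y)=Lg(y)-m(g)\log\langle y\rangle,$$

and put $Kg(\infty)=0$. Recall that $\Delta Lg=g$.

**Lemma 4.** *We have $|Kg|\le C\|g\|$. If $g_n\rightharpoonup g$ in $X$ and $y_n\to y$ in $\mathbb R^2\cup\{\infty\}$, then $Kg_n(y_n)\to Kg(y)$.*

*Proof.* We have $2\pi Kg(y)=\int\ell_y\,g$, where $\ell_y(z)=\log(|y-z|/\langle y\rangle)$ and $\ell_\infty=0$. The inequality $\langle a+b\rangle\le2\langle a\rangle\langle b\rangle$ gives

$$|\ell_y(z)|\le\log(2\langle z\rangle)+\log^+\frac1{|y-z|}.$$

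So the family $(\ell_y)$ is bounded in $L^4(\mu)$. Since $\ell_{y_n}\to\ell_y$ almost everywhere, Vitali's theorem gives convergence in $L^2(\mu)$. Both claims now follow from $|\int\ell g|\le\|\ell\|_{L^2(\mu)}\|g\|$. ∎

In particular,

$$LB_i=\log(1+|y|^{\alpha_i}), \tag{3}$$

because both sides have Laplacian $B_i$ and equal $\alpha_i\log|y|+o(1)$ at infinity.

## 3. Proof of Theorem 1

A dilation of $\Omega$ only multiplies $\lambda$ by a constant, so assume that $\Omega$ lies in the unit disc.

### Step 1. The fixed point problem

Let $E=X^k\times\mathbb R^k$ and $p=(B,t^*)$, where $t_i^*=2^{k-2i}$. For $(g,t)\in E$ write $m_j=m(g_j)$ and

$$P_i(s)=1+2s-\sum_ja_{ij}m_j\min(t_j,s).$$

If $t_1>\dots>t_k$, then

$$P_i(t_i)=1+\Big(2-2m_i+\sum_{j<i}m_j\Big)t_i+\sum_{j>i}m_jt_j. \tag{4}$$

At $p$ we have $m_j=\alpha_j$, so the bracket equals $-\alpha_i$. Also $\alpha_jt_j^*=2^{k-j}$. Hence (4) vanishes at $p$. Fix a closed ball $U$ with centre $p$ on which

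$$m_j>0,\qquad 2^{k-1}>t_1>\dots>t_k>0,\qquad P_i(t_i)\le\tfrac12 . \tag{5}$$

Let $(g,t)\in U$, $0<\lambda\le\lambda_0$ and $\delta_j=\lambda^{t_j}$. Here $\lambda_0<1$ is so small that the discs $|x|\le2\delta_j$ always lie in $\Omega$. Define $v_j$ and $u_i$ by

$$-\Delta v_j=\delta_j^{-2}g_j(x/\delta_j)\ \text{ in }\Omega,\qquad v_j=0\ \text{ on }\partial\Omega,\qquad u_i=\sum_ja_{ij}v_j,$$

and put

$$G_i(y)=\lambda\delta_i^2e^{u_i(\delta_iy)}\,\mathbf 1_\Omega(\delta_iy).$$

All these functions are $R$-invariant. If $G_i=g_i$ for all $i$, then $u$ solves (1).

We treat the shape and the height of $G_i$ separately. With $y_0=(2,0)$, define $T_\lambda(g,t)=(\hat g,\hat t)$ by

$$\hat g_i=\frac{B_i(y_0)}{G_i(y_0)}\,G_i,\qquad \hat t_i=t_i+\frac1{\log\lambda}\log\frac{G_i(y_0)}{B_i(y_0)} .$$

At a fixed point, the second equation gives $G_i(y_0)=B_i(y_0)$, and then the first gives $G_i=g_i$.

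For $\lambda=0$ define $T_0(g,t)=(\hat g,\hat t)$ by

$$\hat g_i=B_i(y_0)\,e^{\Phi_ig},\qquad\hat t_i=t_i+P_i(t_i),$$

where $\Phi_i$ is the linear operator

$$\Phi_ig(y)=\Big(\sum_{j<i}m(g_j)\Big)\log\frac{|y|}2-2\big(Lg_i(y)-Lg_i(y_0)\big).$$

We now check the hypotheses of Lemma 3. All constants below are independent of $(g,t)\in U$ and of $\lambda$.

### Step 2. A uniform majorant

Let $\lambda>0$. Since $\Delta Lg_j=g_j$,

$$v_j(x)=-m_j\log\max(\delta_j,|x|)-Kg_j(x/\delta_j)+H_j(x), \tag{6}$$

where $H_j$ is harmonic in $\Omega$ with boundary values $m_j\log|x|+Kg_j(x/\delta_j)$. By Lemma 4 and the maximum principle, $|Kg_j|+|H_j|\le C$. Therefore

$$u_i(x)=-2m_i\log\max(\delta_i,|x|)+\sum_{j\ne i}m_j\log\max(\delta_j,|x|)+O(1). \tag{7}$$

The explicit part of (7) changes by $O(1)$ between $|x|=\delta_i$ and $|x|=2\delta_i$. So for $\delta_iy\in\Omega$ with $\delta_i|y|=\lambda^s$,

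$$|y|^2G_i(y)=\lambda^{P_i(s)}e^{O(1)},\qquad G_i(y_0)=\lambda^{P_i(t_i)}e^{O(1)}. \tag{8}$$

We claim that

$$0\le\hat g_i(y)\le C\langle y\rangle^{-2-\kappa}. \tag{9}$$

For $|y|\le1$ this holds because the explicit part of (7) is nondecreasing in $|x|$ on $[0,\delta_i]$.

For $|y|\ge1$ and $\delta_iy\in\Omega$ we have $0\le s\le t_i$. On this interval $P_i$ is concave, since its term $j=i$ is linear and the other terms $m_j\min(t_j,s)$ are concave. As $P_i(0)=1$, (5) gives

$$P_i(s)-P_i(t_i)\ge\frac{t_i-s}{t_i}\big(1-P_i(t_i)\big)\ge\kappa(t_i-s).$$

By (8), $|y|^2\hat g_i(y)\le C\lambda^{\kappa(t_i-s)}=C|y|^{-\kappa}$. This proves (9). In particular $T_\lambda$ maps $U$ into $E$.

### Step 3. Hypothesis (a)

Let $\lambda_n\to\lambda$ and $(g^n,t^n)\rightharpoonup(g,t)$ in $U$. Then $t^n\to t$ and $m(g_j^n)\to m_j$. We first show that $\hat t^n\to\hat t$ and that $\hat g^n\to\hat g$ almost everywhere. After splitting the sequence, there are three cases.

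*Case $\lambda>0$.* By (6), Lemma 4 and the maximum principle, $v_j^n\to v_j$ uniformly on $\overline\Omega$. So $\hat t^n\to\hat t$, and $\hat g_i^n\to\hat g_i$ off the null set $\delta_i^{-1}\partial\Omega$.

*Case $\lambda_n\equiv0$.* The claim follows directly from Lemma 4 and (4).

*Case $0<\lambda_n\to0$.* By (8) and (4), $\hat t_i^n\to t_i+P_i(t_i)$. Fix $y\ne0$ and omit the index $n$ from $\delta_j$, $H_j$, $v_j$ and $u_i$. The $H_j$ are uniformly bounded and harmonic, so $H_j(\delta_iy)-H_j(\delta_iy_0)\to0$. The ratio $\delta_i/\delta_j$ tends to $\infty$ if $j<i$ and to $0$ if $j>i$. Hence (6) and Lemma 4 give

$$v_j(\delta_iy)-v_j(\delta_iy_0)\longrightarrow\begin{cases}-m_j\log(|y|/2),&j<i,\\ -\big(Lg_i(y)-Lg_i(y_0)\big),&j=i,\\ 0,&j>i.\end{cases}$$

Thus $u_i(\delta_iy)-u_i(\delta_iy_0)\to\Phi_ig(y)$, which says that $\hat g_i^n(y)\to\hat g_i(y)$.

Applying the last case to a constant sequence $(g,t)$ shows that (9) also holds for $\lambda=0$. In every case, (9) and dominated convergence now give $\hat g_i^n\to\hat g_i$ in $X$. This proves (a).

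### Step 4. Hypothesis (b)

By (3) and $\sum_{j<i}\alpha_j=\alpha_i-2$, we have $B_i(y_0)e^{\Phi_iB}=B_i$. Since (4) vanishes at $p$, it follows that $T_0p=p$.

At $g=B+\gamma$, linearity of $\Phi_i$ gives $\hat g_i=B_ie^{\Phi_i\gamma}$. By Lemma 4, $|\Phi_i\gamma|\le C\|\gamma\|\,\omega$, where $\omega(y)=1+\big|\log|y|\big|$. So for small $\|\gamma\|$,

$$\big|B_ie^{\Phi_i\gamma}-B_i-B_i\Phi_i\gamma\big|\le C\|\gamma\|^2B_i\,\omega^2e^{\omega/2}.$$

The function $B_i\omega^2e^{\omega/2}$ lies in $X$, because $B_i\le C\langle y\rangle^{-4}$. Moreover $\hat t$ is a polynomial in $t$ and the $m_j$, by (4). Hence $T_0$ is differentiable at $p$.

Suppose that $T_0'(p)$ fixes $(\gamma,b)\in E$. Then $\gamma_i=B_i\Phi_i\gamma$ for all $i$. We show by induction on $i$ that $\gamma_i=0$.

Assume $\gamma_j=0$ for $j<i$, and put $\varphi=\Phi_i\gamma=-2(L\gamma_i-L\gamma_i(y_0))$. This function is continuous and $R$-invariant, and it satisfies

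$$-\Delta\varphi=2B_i\varphi\ \text{ in }\mathbb R^2,\qquad|\varphi|\le C(1+\log\langle y\rangle),\qquad\varphi(y_0)=0 .$$

In particular it is smooth. We separate variables (compare [DEM]). For $n\ge0$, the $n$-th angular Fourier coefficient $\varphi_n(r)$ solves

$$\varphi_n''+\frac{\varphi_n'}r-\frac{n^2}{r^2}\varphi_n+2B_i\varphi_n=0 .$$

The indices at $r=0$ are $\pm n$, so the solutions bounded near $0$ form a one-dimensional space. Substitution shows that it is spanned by

$$r^n\Big(\frac{2n}{\alpha_i}+\frac{1-r^{\alpha_i}}{1+r^{\alpha_i}}\Big).$$

If $n\ge1$ and $n\ne\alpha_i/2$, this function grows like $r^n$, so $\varphi_n=0$. If $n=\alpha_i/2=2^{i-1}$, then $q\nmid n$, so $\varphi_n=0$ by $R$-invariance. This is the only use of the hypothesis on $q$.

Thus $\varphi$ is a multiple of $(1-r^{\alpha_i})/(1+r^{\alpha_i})$. Since $\varphi(y_0)=0$ and $|y_0|=2$, we get $\varphi=0$, and so $\gamma_i=0$.

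Now that $\gamma=0$, (4) shows that the remaining equations are

$$-\alpha_ib_i+\sum_{j>i}\alpha_jb_j=0,\qquad i=1,\dots,k.$$

This triangular system gives $b=0$, which proves (b).

### Step 5. Conclusion

By Lemma 3, for every small $\lambda>0$ the map $T_\lambda$ has a fixed point $(g,t)$, and $(g,t)\to(B,t^*)$ as $\lambda\to0$. The corresponding $u$ is $R$-invariant and solves (1). It is continuous on $\overline\Omega$ by (6), hence smooth by elliptic regularity. Finally, $t\to t^*$, and $G_i=g_i\to B_i$ in $X$ and therefore in $L^1$. The substitution $x=\delta_iy$ gives (2). ∎

## 4. Sharpness: proof of Theorem 2

Given a solution of (1), let $v_j$ solve $-\Delta v_j=\lambda e^{u_j}$ with zero boundary values, and put $\tau_j=e^{-v_j}$. Then $u_i=\sum_ja_{ij}v_j$ and $0<\tau_j\le1$. Write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$, so that $\Delta=4\partial\bar\partial$. The equation for $v_k$ becomes

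$$\tau_k\,\partial\bar\partial\tau_k-\partial\tau_k\,\bar\partial\tau_k=\frac\lambda4\,\tau_1\cdots\tau_{k-1}. \tag{10}$$

We use the following theorem of Kac and Peterson ([KP]; see [K, Theorem 11.7(b)]): every integrable highest weight module $L(\Lambda)$ of a symmetrizable Kac–Moody algebra is unitarizable.

Apply it to the symmetric generalized Cartan matrix $(a_{jl})$ and the $i$-th fundamental weight. We obtain a complex vector space $V$ with a positive definite Hermitian form $(\cdot,\cdot)$, linear in the first argument, a unit vector $\xi$, and operators $e_j,f_j,h_j$ such that

$$[h_j,h_l]=0,\quad[e_j,f_l]=\mathbf 1_{j=l}\,h_j,\quad[h_l,e_j]=a_{lj}e_j,\quad[h_l,f_j]=-a_{lj}f_j,$$

$$e_j^*=f_j,\qquad h_j^*=h_j,\qquad e_j\xi=0,\qquad h_j\xi=\mathbf 1_{j=i}\,\xi .$$

Expressing Toda fields through such modules is an idea of Leznov and Saveliev [LS]. See [N] for its use in blow-up analysis for finite-dimensional Lie algebras.

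**Lemma 5.** *Let $d(z)=\operatorname{dist}(z,\partial\Omega)$. For every solution of (1) and all $l,n\ge0$,*

$$|\partial^l\bar\partial^n\tau_i(z)|\le l!\,n!\,d(z)^{-l-n}.$$

*Proof.* Put $c_j=\frac12\sqrt\lambda\,e^{u_j/2}$. On the algebraic tensor product $C^\infty(\Omega)\otimes V$ define

$$D=\partial+\sum_j\big(c_jf_j-\tfrac12(\partial v_j)h_j\big),\qquad D'=\bar\partial-\sum_j\big(c_je_j-\tfrac12(\bar\partial v_j)h_j\big).$$

The commutation relations give

$$[D,D']=\sum_j\Big((\partial\bar\partial v_j+c_j^2)h_j-(\partial c_j-\tfrac12c_j\partial u_j)e_j-(\bar\partial c_j-\tfrac12c_j\bar\partial u_j)f_j\Big)=0 .$$

The adjointness relations give

$$\partial(s,s')=(Ds,s')+(s,D's'),\qquad\bar\partial(s,s')=(D's,s')+(s,Ds').$$

The function $\sigma=e^{-v_i/2}\xi$ satisfies $(\sigma,\sigma)=\tau_i$ and $D'\sigma=0$. Hence $D'D^n\sigma=0$ for all $n$, and by induction

$$\partial^l\bar\partial^n\tau_i=(D^l\sigma,D^n\sigma). \tag{11}$$

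In particular $\Delta^n\tau_i=4^n|D^n\sigma|^2\ge0$ for every $n$. Let $M_n(r)\ge0$ be the mean of $\Delta^n\tau_i$ over the circle of radius $r<d(z)$ about $z$. Then $(rM_n')'=rM_{n+1}$, so $M_n(r)\ge M_n(0)$. Integrating the same identity for the indices $n-1,\dots,0$ in turn gives

$$1\ge M_0(r)\ge\frac{r^{2n}}{4^n(n!)^2}M_n(0)=\frac{r^{2n}}{(n!)^2}|D^n\sigma(z)|^2 .$$

Let $r\to d(z)$ and apply the Cauchy–Schwarz inequality in (11). ∎

*Proof of Theorem 2.* We have $\operatorname{Re}\psi'>0$ on a disc slightly larger than the unit disc. So $\psi$ is univalent there and $\Omega$ is smooth. The stated invariance holds because $\psi(\eta\zeta)=\eta\psi(\zeta)$ whenever $\eta^N=1$. Let $F=\psi^{-1}$.

Suppose that a sequence of solutions satisfies (2). The Green function $\mathcal G$ of $\Omega$ has $\mathcal G(\cdot,0)=-\frac1{2\pi}\log|F|$. The map $y\mapsto\mathcal G(\cdot,y)\in L^1(\Omega)$ is bounded, and it is continuous at $0$. So (2) gives $v_i\to-2^i\log|F|$ in $L^1(\Omega)$. Along a subsequence, $\tau_i\to|F|^{2^i}$ almost everywhere.

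Following Calabi [C], we treat $z$ and $\bar z$ as independent variables. Let $\rho=d(0)/2$ and

$$\tilde\tau_i(z,w)=\sum_{l,n\ge0}\frac{\partial^l\bar\partial^n\tau_i(0)}{l!\,n!}\,z^lw^n,\qquad|z|,|w|<\rho .$$

By Lemma 5 these functions are holomorphic and bounded by $4$. By Lemma 5 and Taylor's formula, $\tilde\tau_i(z,\bar z)=\tau_i(z)$.

A holomorphic function on this bidisc is determined by its values on $\{w=\bar z\}$. Therefore (10) holds for the $\tilde\tau_i$, with $\partial_w$ in place of $\bar\partial$. For the same reason, Montel's theorem gives

$$\tilde\tau_i(z,w)\longrightarrow\Big(F(z)\overline{F(\bar w)}\Big)^{2^{i-1}}\quad\text{locally uniformly.}$$

Fix $w=\rho/2$. For small $\lambda$, the function $\tilde\tau_k(\cdot,w)$ has no zero on the circle $|z|=\rho/2$. By (10),

$$\oint_{|z|=\rho/2}\frac{\tilde\tau_1\cdots\tilde\tau_{k-1}}{\tilde\tau_k^{\,2}}\,dz=\frac4\lambda\oint_{|z|=\rho/2}\partial_z\Big(\frac{\partial_w\tilde\tau_k}{\tilde\tau_k}\Big)\,dz=0 .$$

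Let $\lambda\to0$ on the left. Since $\sum_{i<k}2^{i-1}-2N=-N-1$, we obtain $\operatorname{Res}_{z=0}F(z)^{-N-1}=0$. But the substitution $z=\psi(\zeta)$ gives

$$\operatorname{Res}_{z=0}F(z)^{-N-1}=\operatorname{Res}_{\zeta=0}\frac{\psi'(\zeta)}{\zeta^{N+1}}=(N+1)\varepsilon\ne0 ,$$

a contradiction. ∎

For related higher-order conditions on blow-up in the scalar singular Liouville equation, see [DWZ] and the references there.
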